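\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CLGN}{C_{\rm LGN}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
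\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Magnetic stability below the lowest nonlinear Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Ladyzhenskaya--Gagliardo--Nirenberg inequality in the plane with a self-generated magnetic field of flux $\beta$. Ataei, Lundholm and Nguyen found its optimal constant and all its minimizers for $\beta\ge2$, and showed that minimizers exist for small $\beta$. We treat the whole remaining range. The first main result states that for every $0\le\beta<2$ a minimizer exists and is unique up to translation, dilation and a constant phase. It is positive and radial, and it is characterized, together with the optimal constant, by an ordinary differential equation. The second main result adds a quadratic remainder term to the inequality. The third shows that the optimal constant is real analytic and strictly convex for $|\beta|<2$, and that it exceeds $2\pi\beta$ by $(\frac{3\pi}{4}+o(1))(2-\beta)^2/|\log(2-\beta)|$ as $\beta\uparrow2$. The proofs rest on a magnetic P\'olya--Szeg\H{o} inequality and on a convexity that appears when the enclosed mass is taken as the radial variable.
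\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

The subject of this paper is an interpolation inequality in $\R^2$ for a wave function that generates its own magnetic field. Its optimal constant is the largest contact attraction under which the average-field energy of an almost-bosonic anyon gas stays bounded from below. Our results are Theorems~\ref{thm:min}, \ref{thm:stab} and~\ref{thm:const}. The first two concern the minimizers, and the third concerns the constant. After the statements we discuss earlier work and the ideas of the proofs.

\subsection{The magnetic interpolation problem}

We regard $H^1=H^1(\R^2;\C)$ as a real Hilbert space, and call $u\in H^1$ \emph{normalized} if $\int_{\R^2}|u|^2=1$. We write $\bx^\perp=(-x_2,x_1)$ and $\|\cdot\|_p$ for the $L^p$ norm.

\begin{definition}[Magnetic self-energy and optimal constant; \cite{LR15,ALN24}]
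For $\beta\in\R$ and $u\in H^1$, let
\[
\cE_\beta[u]:=\int_{\R^2}\bigl|(\nabla+\ii\beta\bA[|u|^2])u\bigr|^2,
\qquad
\bA[\varrho]:=\frac{\bx^\perp}{|\bx|^2}*\varrho,
\]
so that $\curl\bA[\varrho]=2\pi\varrho$. The optimal constant is
\begin{equation}\label{eq:gamma}
\gamma_*(\beta):=\inf\left\{\frac{\cE_\beta[u]}{\int_{\R^2}|u|^4}: u\in H^1\text{ normalized}\right\}.
\end{equation}
\end{definition}

The function $\gamma_*$ is even, and $\gamma_*(0)=\CLGN\approx0.931\cdot2\pi$ is the classical Ladyzhenskaya--Gagliardo--Nirenberg constant. Ataei, Lundholm and Nguyen proved the following \cite[Theorem~2]{ALN24}.
\begin{itemize}
\item For $\beta\ge2$ we have $\gamma_*(\beta)=2\pi\beta$. The infimum is then attained if and only if $\beta\in2\N$, where $\N=\{1,2,\dots\}$. The minimizers are the explicit self-dual solitons which they call nonlinear Landau levels (cf.\ \cite{JP90}).
\item For $0<\beta<2$, the Lipschitz function $\gamma_*$ exceeds $\max\{\CLGN,2\pi\beta\}$, and the infimum is attained if $\beta$ is small enough.
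\end{itemize}
The explicit range of existence given there is about $\beta\le0.02$. They leave open the value of $\gamma_*$ and the minimizers for $0<\beta<2$, and ask whether these minimizers must be non-real and whether they have zeros.

For a real radial function $f$, let $r=|\bx|$ and $m(r):=\int_{B(0,r)}f^2$. The variational equation of \eqref{eq:gamma} then reads
\begin{equation}\label{eq:ode}
-\Delta f+\Bigl(\frac{\beta^2m^2}{r^2}+U\Bigr)f=2\gamma f^3,
\qquad
U(r):=\lambda+4\pi\beta^2\int_r^\infty\frac{m(t)f(t)^2}{t}\dd t.
\end{equation}

\begin{definition}[Profile]\label{def:profile}
A \emph{profile} at flux $\beta\ge0$ is a positive, radial, normalized $f\in H^1$ which solves \eqref{eq:ode} for some $\gamma\in\R$ and $\lambda>0$, and satisfies
\begin{equation}\label{eq:side}
-r\,\partial_rf\ge\beta mf\qquad\text{for all }r>0.
\end{equation}
\end{definition}

\begin{maintheorem}[Classification of minimizers]\label{thm:min}
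Let $0\le\beta<2$.
\begin{enumerate}[label=(\roman*)]
\item There is exactly one profile $Q_\beta$ at flux $\beta$ with $\int_{\R^2}Q_\beta^4=1$, and its coupling is $\gamma=\gamma_*(\beta)$. It is smooth and strictly decreasing in $r$, and it decays exponentially.
\item The set of minimizers of \eqref{eq:gamma} is
\[
\cM_\beta:=\bigl\{e^{\ii\alpha}\ell\,Q_\beta(\ell(\,\cdot-\bx_0)):\alpha\in\R,\ \ell>0,\ \bx_0\in\R^2\bigr\}.
\]
\end{enumerate}
Together with \cite{ALN24}, this shows that for $\beta\ge0$ the infimum \eqref{eq:gamma} is attained if and only if $\beta\in[0,2)\cup2\N$.
\end{maintheorem}

No symmetry is assumed of the competitors in \eqref{eq:gamma}. The theorem answers both questions above in the negative: for $0<\beta<2$, every minimizer has constant phase and no zeros.

\begin{maintheorem}[Quantitative stability]\label{thm:stab}
For every $0\le\beta<2$ there is $c_\beta>0$ such that, for all normalized $u\in H^1$,
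\[
\cE_\beta[u]-\gamma_*(\beta)\int_{\R^2}|u|^4\ge c_\beta\inf_{v\in\cM_\beta}\Bigl(\|\nabla(u-v)\|_2^2+\|\nabla u\|_2^2\,\|u-v\|_2^2\Bigr).
\]
\end{maintheorem}

The proofs are given in Sections~\ref{sec:min} and~\ref{sec:stab}. The second one includes the nondegeneracy of $Q_\beta$ (Proposition~\ref{prop:nondeg}).

\begin{remark}[Chern--Simons--Schr\"odinger ground states]
In the conventions of \cite{LS16,LL20}, the charge is $4\pi\beta$ and the coupling is $g=\gamma/(2\pi\beta)$. We will see that $\gamma_*(\beta)/(2\pi\beta)$ decreases strictly from $\infty$ to $1$ on $(0,2)$, so it takes each value $g>1$ at exactly one point $\beta_g$. By Theorem~\ref{thm:min}, the least charge of a nonzero state of zero energy is $4\pi\beta_g$, with or without radial symmetry. That state is unique up to the symmetries.
\end{remark}

We next describe what was known besides \cite{ALN24}. For $\beta=0$, Theorem~\ref{thm:min} and the nondegeneracy are classical \cite{Wei83,Wei85,Kwo89}; our proof does not use these results. Positive radial solutions of \eqref{eq:ode} were constructed by Byeon, Huh and Seok \cite{BHS12}. Within each equivariance class, Liu and Smith \cite{LS16} obtained standing waves of minimal charge for $g>1$. Li and Liu \cite{LL20} pointed out that the uniqueness of these waves was unknown; see also \cite{Dod24} for the threshold dynamics. The constant $\gamma_*$ has been used in \cite{Ata24,Ngu24,ALG25,AEG25}. We are not aware of any further progress on the minimizers of \eqref{eq:gamma} for $0<\beta<2$.

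The proof of Theorem~\ref{thm:min} has two ingredients. Symmetrization is not known to decrease $\cE_\beta$, so the first ingredient is a one-sided substitute. If $f^*$ is the symmetric decreasing rearrangement of $|u|$, then
\begin{equation}\label{eq:PS}
\cE_\beta[u]\ge2\pi\beta\int_{\R^2}|u|^4+\int_{\R^2}\Bigl(|\nabla f^*|-\beta\bigl|\bA[(f^*)^2]\bigr|f^*\Bigr)_+^2.
\end{equation}
This follows from Bogomolnyi's completion of the square, with a weight that depends on $|u|$. The use of Stokes' theorem on level sets together with the isoperimetric inequality goes back to Erd\H{o}s \cite{Erd96}, for a constant external field. Weighted identities of Bogomolnyi type have recently been used by Duan \cite{Dua26} and by Di~Fratta, Muratov, Simon and Slastikov \cite{DMSS26} to prove symmetry and uniqueness of magnetic skyrmions. Those problems are local and the proofs avoid rearrangement, but they are the closest to ours in method.

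The second ingredient is that the last term of \eqref{eq:PS} is a \emph{convex} functional of the density $(f^*)^2$, when this density is written as a function of the enclosed mass $m$. In the same variable, $\int|u|^4$ is linear. This gives the uniqueness. Theorem~\ref{thm:stab} then follows by the strategy of Bianchi and Egnell \cite{BE91}.

\subsection{The optimal constant}

Theorem~\ref{thm:min} determines $\gamma_*(\beta)$ through the equation \eqref{eq:ode}. Our last result, proved in Section~\ref{sec:const}, describes its dependence on $\beta$.

\begin{maintheorem}[Shape of the optimal constant]\label{thm:const}
The following holds.
\begin{enumerate}[label=(\roman*)]
\item On $(-2,2)$, the function $\gamma_*$ is real analytic and $\gamma_*''>0$. It is convex and of class $C^1$ on $\R$, and strictly increasing on $[0,\infty)$.
\item On $[0,2]$ it is a concave function of $\beta^2$. In particular,
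\begin{equation}\label{eq:bounds}
\CLGN+(4\pi-\CLGN)\frac{\beta^2}{4}\le\gamma_*(\beta)\le2\pi+\frac\pi2\beta^2,\qquad0\le\beta\le2.
\end{equation}
\item At the two ends of the interval,
\begin{align}
\gamma_*(\beta)&=\CLGN+\beta^2\int_{\R^2}\bigl|\bA[Q_0^2]\bigr|^2Q_0^2+O(\beta^4)&&\text{as }\beta\to0,\label{eq:asym0}\\
\gamma_*(\beta)&=2\pi\beta+\Bigl(\frac{3\pi}{4}+o(1)\Bigr)\frac{(2-\beta)^2}{|\log(2-\beta)|}&&\text{as }\beta\uparrow2.\label{eq:asym2}
\end{align}
\end{enumerate}
\end{maintheorem}

\begin{remark}[Comparison with earlier bounds]
The upper bound in \eqref{eq:bounds} is from \cite{ALN24}. By \eqref{eq:asym2}, it overestimates $\gamma_*(\beta)-2\pi\beta$ by a logarithmic factor near $\beta=2$. The logarithm comes from the infinite variance of the soliton at $\beta=2$, which also causes logarithmic corrections in the self-dual blow-up dynamics \cite{KKO20}.
\end{remark}

\begin{remark}[What is not proved]
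We have no closed formula for $\gamma_*(\beta)$ when $\beta<2$; none is known even for $\beta=0$. The constant $c_\beta$ is not explicit. Finally, we do not decide whether \eqref{eq:ode} has positive solutions that violate \eqref{eq:side}. By Theorem~\ref{thm:min}, such solutions cannot be minimizers when $\beta<2$.
\end{remark}

\section{Symmetry and uniqueness of minimizers}\label{sec:min}

This section contains the proof of Theorem~\ref{thm:min}, which has the following steps.
\begin{itemize}
\item We prove \eqref{eq:PS} and study its case of equality.
\item We rewrite its right-hand side in the mass coordinate.
\item We minimize the resulting functional and show that this produces a profile.
\item We show that any profile is the only minimizer of that functional, up to dilation.
\end{itemize}

\subsection{Preliminaries on magnetic inequalities}

The Hardy--Littlewood--Sobolev inequality \cite{LL01} gives $\|\bA[\varrho]\|_4\le C\|\varrho\|_{4/3}$. Hence $\cE_\beta$ is a continuous polynomial on $H^1$. The Gagliardo--Nirenberg inequality then gives $\|\bA[|u|^2]u\|_2\le C\|u\|_2^2\|\nabla|u|\|_2$. Together with the diamagnetic inequality, this implies
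\begin{equation}\label{eq:grad}
\|\nabla u\|_2^2\le C(1+|\beta|)^2\,\cE_\beta[u]\qquad\text{if }\|u\|_2\le1;
\end{equation}
cf.\ \cite{LR15,ALN24}. For $u\in H^1$, set $f=|u|$, $\bJ=\operatorname{Im}(\bar u\nabla u)$, and
\[
\bj:=\bJ/f+\beta\bA[f^2]f\quad\text{on }\{f>0\},\qquad\bj:=0\quad\text{elsewhere}.
\]
Then $|(\nabla+\ii\beta\bA[f^2])u|^2=|\nabla f|^2+|\bj|^2$ a.e.

\begin{lemma}[Weighted Bogomolnyi identity]\label{lem:bogo}
Let $\theta\colon[0,\infty)\to[0,1]$ be a Borel function, and put $\Theta(t):=\int_0^t2\tau\theta(\tau)\dd\tau$ and $\Gamma(t):=\int_0^t\sqrt{1-\theta^2}$. For every $u\in H^1$,
\begin{equation}\label{eq:cross}
-2\int_{\R^2}\theta(f)\,\bj\cdot\nabla^\perp f=2\pi\beta\int_{\R^2}\Theta(f)f^2,
\end{equation}
and therefore
\begin{equation}\label{eq:bogo}
\cE_\beta[u]=\int_{\R^2}|\nabla\Gamma(f)|^2+2\pi\beta\int_{\R^2}\Theta(f)f^2+\int_{\R^2}\bigl|\bj+\theta(f)\nabla^\perp f\bigr|^2.
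\end{equation}
\end{lemma}

\begin{proof}
We have $\Theta(f)\in W^{1,4/3}(\R^2)$ and $\bA[f^2]\in L^4$. Integration by parts gives
\[
2\int_{\R^2}\theta(f)f\,\bA[f^2]\cdot\nabla^\perp f=\int_{\R^2}\bA[f^2]\cdot\nabla^\perp\Theta(f)=-2\pi\int_{\R^2}\Theta(f)f^2.
\]
So \eqref{eq:cross} follows once we show that
\begin{equation}\label{eq:null}
\int_{\{f>0\}}\theta(f)f^{-1}\bJ\cdot\nabla^\perp f=0.
\end{equation}
First let $\theta$ be any function in $C_c^\infty(0,\infty)$, and let $u\in C_c^\infty$. Then $\Theta(f)$ is smooth and compactly supported in $\{u\ne0\}$. On this set $\bJ/f^2$ is locally the gradient of the phase of $u$. Hence $\int f^{-2}\bJ\cdot\nabla^\perp\Theta(f)=0$, which is \eqref{eq:null}.

The integrand in \eqref{eq:null} is a quadratic form in $\nabla u$ whose coefficients are bounded continuous functions of $u$. So the identity extends to $u\in H^1$. It says that the image under $f$ of the finite signed measure $f^{-1}\bJ\cdot\nabla^\perp f\dd\bx$ vanishes on $(0,\infty)$. Thus \eqref{eq:null} holds for all bounded Borel $\theta$. Expanding the square gives \eqref{eq:bogo}.
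\end{proof}

We use the P\'olya--Szeg\H{o} inequality $\|\nabla\phi\|_2\ge\|\nabla\phi^*\|_2$ for $0\le\phi\in H^1$, and the theorem of Brothers and Ziemer \cite{BZ88} (see also \cite{BF15}). The latter states that if equality holds and $\nabla\phi^*\ne0$ a.e.\ on $\{0<\phi^*<\sup\phi^*\}$, then $\phi$ is a translate of $\phi^*$.

\begin{proposition}[Magnetic P\'olya--Szeg\H{o} inequality]\label{prop:PS}
The inequality \eqref{eq:PS} holds for all $\beta\ge0$ and $u\in H^1$. Suppose that it is an equality, that $f^*\in C^1$, and that $|\nabla f^*|>\beta|\bA[(f^*)^2]|f^*$ on $\R^2\setminus\{0\}$. Then $u=e^{\ii\alpha}f^*(\,\cdot-\bx_0)$ for some $\alpha\in\R$ and $\bx_0\in\R^2$.
\end{proposition}

\begin{proof}
Let $X=|\nabla f^*|$ and $Y=\beta|\bA[(f^*)^2]|f^*$. The function $f^*$ is monotone in $r$, and $X=0$ on its intervals of constancy. So there is a Borel function $\theta$ with $\theta(f^*)=\min\{1,Y/X\}$ a.e.\ on $\{X>0\}$.

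For the function $f^*$ we have $\bj=Y\be_\varphi$ and $\nabla^\perp f^*=-X\be_\varphi$, where $\be_\varphi=\bx^\perp/r$. Applying \eqref{eq:cross} to $f^*$, with this $\theta$ and with the constant weight $1$, gives
\[
2\pi\beta\int_{\R^2}\Theta(f^*)(f^*)^2=\int_{\R^2}2\theta(f^*)XY,
\qquad
2\pi\beta\int_{\R^2}(f^*)^4=\int_{\R^2}2XY.
\]
Now drop the last term in \eqref{eq:bogo} and use $\Gamma(f)^*=\Gamma(f^*)$. We get
\[
\cE_\beta[u]\ge\int_{\R^2}\bigl[(1-\theta(f^*)^2)X^2+2\theta(f^*)XY\bigr]=\int_{\R^2}\bigl[2XY+(X-Y)_+^2\bigr],
\]
which is \eqref{eq:PS}.

Under the further hypotheses, $\theta<1$ on $(0,f^*(0))$. Then $\Gamma$ is injective on $[0,f^*(0)]$, and $\nabla\Gamma(f^*)\ne0$ away from the origin. By the Brothers--Ziemer theorem, $f$ is a translate of $f^*$. Consequently $\beta\bA[f^2]f+\theta(f)\nabla^\perp f=0$. The last term in \eqref{eq:bogo} also vanishes, so $\bJ=0$. Since $f>0$ and $|\nabla(u/f)|=|\bJ|/f^2$, the function $u/f$ is constant.
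\end{proof}

\subsection{The mass coordinate}

Let $f\in H^1$ be radial and normalized, positive on a disk centered at the origin (possibly $\R^2$) and zero outside it. We use $m\in(0,1)$ as the independent variable. Primes denote derivatives in $m$, and integrals without a domain are over $(0,1)$ with respect to $\dd m$. Set
\[
\rho:=f^2,\qquad s:=\pi r^2=\int_0^m\frac1\rho,\qquad y:=-\frac{r\,\partial_rf}{f}=-s\rho',\qquad w:=s\rho.
\]
Then
\begin{equation}\label{eq:rules}
w'=1-y,\qquad\frac{s'}{s}=\frac1w,\qquad\frac{\rho'}{\rho}=-\frac yw.
\end{equation}
Since $\bA[f^2]=(m/r)\be_\varphi$,
\begin{equation}\label{eq:energy}
\int_{\R^2}f^4=N[\rho]:=\int\rho,\qquad\cE_\beta[f]=\pi\int\frac{y^2+\beta^2m^2}{s}.
\end{equation}
A dilation of $f$ multiplies $\rho$ by a constant.

Let $\cK$ be the set of nonincreasing, locally absolutely continuous functions $\rho\colon(0,1)\to(0,\infty)$ with $\rho(1^-)=0$, $N[\rho]<\infty$ and $\int y^2/s<\infty$. The formulas above identify $\cK$ with the set of normalized, nonnegative, radially nonincreasing $f\in H^1$. For $\rho\in\cK$ we have
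\begin{equation}\label{eq:basic}
m^2\le sN[\rho],\qquad\int\frac{my}{s}=N[\rho],\qquad\int y=1.
\end{equation}
The first relation is the Cauchy--Schwarz inequality, and the second is Tonelli's theorem. The third holds because $w$ vanishes at both endpoints. Indeed, $w\le m$, and $w(m)\le s(m_1)\rho(m)+1-m_1$ for $m>m_1$.

Define
\[
D_\beta[\rho]:=\frac12\int\frac{(y-\beta m)_+^2}{s}=\frac12\int s\Bigl(-\rho'-\frac{\beta m}{s}\Bigr)_+^2,
\qquad
\kappa(\beta):=\inf_{\rho\in\cK}\frac{D_\beta[\rho]}{N[\rho]}.
\]
The function $\kappa$ is nonincreasing. If $u$ is normalized and $\rho$ corresponds to $|u|^*$, then \eqref{eq:PS} reads
\begin{equation}\label{eq:PSm}
\cE_\beta[u]\ge2\pi\bigl(\beta N[\rho]+D_\beta[\rho]\bigr).
\end{equation}

\begin{remark}[Hidden convexity]
The integrand of $D_\beta$ is convex in $(\rho',1/s)$ and nonincreasing in $1/s$, while $1/s(m)$ is a concave functional of $\rho$. So $D_\beta$ is convex. Proposition~\ref{prop:calib} below is the corresponding supporting hyperplane inequality.
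\end{remark}

\subsection{Proof of Theorem~\ref{thm:min}}

Throughout, $0\le\beta<2$.

\subsubsection{Existence of a profile}

\begin{lemma}[The reduced problem]\label{lem:exist}
The infimum $\kappa(\beta)$ is positive and attained. Every minimizer satisfies $y\ge\beta m$ a.e.
\end{lemma}

\begin{proof}
Let $\rho_n$ be a minimizing sequence with $N[\rho_n]=1$. By \eqref{eq:basic}, $s_n\ge m^2$, and so
\[
\int m^2(\rho_n')^2\le\int\frac{y_n^2}{s_n}\le4D_\beta[\rho_n]+2\beta^2\le C.
\]
As $\rho_n(1^-)=0$, this gives $\rho_n\le Cm^{-1/2}$. A subsequence converges to a nonincreasing function $\rho$, weakly in $H^1(\eps,1)$ and uniformly on $[\eps,1]$ for every $\eps>0$. We have $\rho(1)=0$, and $\int\rho=1$ by dominated convergence.

Write $\{\rho>0\}=(0,m_0)$. On this interval $s_n\to s$ locally uniformly, so weak lower semicontinuity gives
\[
\frac12\int_0^{m_0}\frac{(y-\beta m)_+^2}{s}\dd m\le\kappa(\beta).
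\]
The function $\hat\rho(m):=\rho(m_0m)$ has $N[\hat\rho]=1/m_0\ge1$ and
\[
D_\beta[\hat\rho]=\frac12\int_0^{m_0}\frac{(y-\beta m/m_0)_+^2}{s}\dd m\le\kappa(\beta).
\]
It therefore belongs to $\cK$ and is a minimizer. If $\kappa(\beta)$ were zero, this minimizer would satisfy $y\le\beta m$. Then \eqref{eq:basic} would give $1\le\beta/2$, which is false.

Now let $\rho$ be any minimizer, and define $\tilde\rho(m):=\int_m^1\max\{y,\beta t\}\,s^{-1}\dd t$. By \eqref{eq:basic}, $N[\tilde\rho]<\infty$. Moreover $\tilde\rho\ge\rho$, so $\tilde s\le s$ and
\[
\tilde s\Bigl(-\tilde\rho'-\frac{\beta m}{\tilde s}\Bigr)_+^2\le s\Bigl(-\tilde\rho'-\frac{\beta m}{s}\Bigr)_+^2=s\Bigl(-\rho'-\frac{\beta m}{s}\Bigr)_+^2.
\]
Hence $\tilde\rho\in\cK$ and $D_\beta[\tilde\rho]\le D_\beta[\rho]$. Since $\kappa(\beta)>0$, minimality forces $N[\tilde\rho]\le N[\rho]$. Thus $\tilde\rho=\rho$, that is, $y\ge\beta m$ a.e.
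\end{proof}

\begin{proposition}[Existence]\label{prop:exist}
We have $\gamma_*(\beta)=2\pi(\beta+\kappa(\beta))$, and the infimum \eqref{eq:gamma} is attained by a profile. Every profile is smooth and decays exponentially together with its derivatives.
\end{proposition}

\begin{proof}
By \eqref{eq:PSm}, $\gamma_*(\beta)\ge2\pi(\beta+\kappa(\beta))$. Let $f$ correspond to a minimizer $\rho$ from Lemma~\ref{lem:exist}. Since $y\ge\beta m$, \eqref{eq:energy} and \eqref{eq:basic} give $\cE_\beta[f]=2\pi(\beta N[\rho]+D_\beta[\rho])$. So equality holds and $f$ minimizes \eqref{eq:gamma}.

Real radial variations show that $f$ solves \eqref{eq:ode} weakly, with $\gamma=\gamma_*(\beta)$ and a multiplier $\lambda$. Test the equation with $f$ and use $\cE_\beta[f]=\gamma\int_{\R^2}f^4$. This gives
\begin{equation}\label{eq:lambda}
\lambda=\int_{\R^2}\Bigl[|\nabla f|^2-\frac{\beta^2m^2}{r^2}f^2\Bigr]=\pi\int\frac{y^2-\beta^2m^2}{s}\ge2\pi D_\beta[\rho]>0.
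\end{equation}

The remaining argument applies to any nonnegative radial solution with $\lambda>0$. Since $m\le Cr$, the coefficients $m^2/r^2=|\bA[f^2]|^2$ and $U$ are bounded, and $\nabla U=4\pi\beta^2f^2\bA[f^2]^\perp$. Elliptic bootstrapping gives $f\in C^\infty$, and the strong maximum principle gives $f>0$. The potential in \eqref{eq:ode} tends to $\lambda>0$ at infinity, so $f$ and its derivatives decay exponentially. Finally, \eqref{eq:side} is the inequality $y\ge\beta m$.
\end{proof}

\subsubsection{Uniqueness of the profile}

Let $f$ be any profile, and put $G:=\gamma/(2\pi)$ and $V:=U/(2\pi)>0$. Then $\rho\in\cK$. A smooth radial function is a smooth function of $s$, so $\rho$, $s$ and $y$ are smooth on $[0,1)$, with $y(0)=0$. Exponential decay implies that $y$ is unbounded and that $\int y^2=\int_{\R^2}r^2|\nabla f|^2<\infty$.

\begin{lemma}[Profile equations]\label{lem:eqs}
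Every profile satisfies
\begin{gather}
y'=2G+\frac{y^2-\beta^2m^2}{2w}-\frac V\rho,\qquad V'=-\frac{\beta^2m}{s},\label{eq:riccati}\\
2\rho^2(y'-G)=I(m):=\int_m^1\frac{y^2-\beta^2t^2}{s^2}\dd t.\label{eq:I}
\end{gather}
\end{lemma}

\begin{proof}
Since $r\partial_r=2w\,\partial_m$, we have $r^2\Delta f/f=y^2-2wy'$. Inserting this in \eqref{eq:ode} gives \eqref{eq:riccati}. Therefore
\[
2\rho^2(y'-G)=\frac{\rho(y^2-\beta^2m^2)}{s}-2V\rho+2G\rho^2.
\]
The right-hand side tends to $0$ as $m\to1$, because $\rho y^2/s=(\partial_rf)^2/\pi$. By \eqref{eq:rules} and \eqref{eq:riccati}, its derivative is $-(y^2-\beta^2m^2)/s^2$.
\end{proof}

\begin{proposition}[Calibration]\label{prop:calib}
For every profile, $G=\beta+\kappa(\beta)$, and
\begin{equation}\label{eq:strict}
y'>G>\beta\quad\text{and}\quad y>Gm\qquad\text{on }(0,1).
\end{equation}
The minimizers for $\kappa(\beta)$ are exactly the positive multiples of its density $\rho$.
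\end{proposition}

\begin{proof}
Let $q:=y-\beta m\ge0$ and $\tilde\rho\in\cK$. Pointwise,
\[
\tfrac12(\tilde y-\beta m)_+^2\ge q(\tilde y-\beta m)-\tfrac12q^2=q\tilde y-\tfrac12(y^2-\beta^2m^2).
\]
Divide by $\tilde s$ and integrate, to get
\begin{equation}\label{eq:cal1}
D_\beta[\tilde\rho]\ge\int q\,(-\tilde\rho')-\frac12\int\frac{y^2-\beta^2m^2}{\tilde s}.
\end{equation}
The last integral is at most $N[\tilde\rho]\int y^2/m^2<\infty$, so the first one is finite too. Since $q(0)=0=\tilde\rho(1^-)$ and $I\ge0$, \eqref{eq:I} and Tonelli's theorem give
\begin{equation}\label{eq:cal2}
\int q\,(-\tilde\rho')=(G-\beta)N[\tilde\rho]+\frac12\int\frac{I\tilde\rho}{\rho^2}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
s(m)^2\le\tilde s(m)\int_0^m\frac{\tilde\rho}{\rho^2}.
\end{equation}
Another use of Tonelli's theorem then gives
\begin{equation}\label{eq:cal3}
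\int\frac{y^2-\beta^2m^2}{\tilde s}\le\int\frac{I\tilde\rho}{\rho^2}.
\end{equation}
Combining \eqref{eq:cal1}, \eqref{eq:cal2} and \eqref{eq:cal3}, we find $D_\beta[\tilde\rho]\ge(G-\beta)N[\tilde\rho]$. Every step is an equality if $\tilde\rho$ is a multiple of $\rho$. Hence $G-\beta=\kappa(\beta)$, which is positive by Lemma~\ref{lem:exist}.

Now \eqref{eq:I} gives $y'\ge G$, so $y\ge Gm>\beta m$. Thus $I>0$ on $(0,1)$, and \eqref{eq:strict} follows. If $\tilde\rho$ is a minimizer, then \eqref{eq:cal3} is an equality. Since $y>\beta m$, \eqref{eq:CS} is an equality for a.e.\ $m$. Hence $\tilde\rho/\rho$ is constant.
\end{proof}

By Propositions~\ref{prop:exist} and~\ref{prop:calib}, a profile exists, it is unique up to dilation, and its coupling is $\gamma_*(\beta)$. It is strictly decreasing by \eqref{eq:strict}. This proves Theorem~\ref{thm:min}(i).

\subsubsection{Necessary form of minimizers}

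The elements of $\cM_\beta$ are minimizers, by invariance of the quotient. Conversely, let $u$ be a minimizer of \eqref{eq:gamma}. Since $\gamma_*(\beta)=2\pi(\beta+\kappa(\beta))$, equality holds in \eqref{eq:PSm}, and the density of $|u|^*$ is a minimizer for $\kappa(\beta)$. By Proposition~\ref{prop:calib}, $|u|^*$ is a dilate of $Q_\beta$. By \eqref{eq:strict}, the equality case of Proposition~\ref{prop:PS} applies, and so $u\in\cM_\beta$. This proves Theorem~\ref{thm:min}(ii).\qed

\section{Quantitative stability}\label{sec:stab}

To prove Theorem~\ref{thm:stab}, we show that minimizing sequences are compact up to the symmetries and that the minimizer is nondegenerate. Fix $0\le\beta<2$ and write $Q=Q_\beta$, $\gamma=\gamma_*(\beta)$ and
\[
\cE_{\beta,\gamma}[u]:=\cE_\beta[u]-\gamma\int_{\R^2}|u|^4.
\]
The symbols $\lambda,\rho,s,y,w,G$ now refer to $Q$.

\subsection{Compactness of minimizing sequences}

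\begin{lemma}[Compactness]\label{lem:compact}
Let $u_n$ be normalized and bounded in $H^1$, with $\inf_n\|u_n\|_4>0$ and $\cE_{\beta,\gamma}[u_n]\to0$. Then a subsequence of translates of $u_n$ converges in $H^1$ to an element of $\cM_\beta$.
\end{lemma}

\begin{proof}
If $\|v\|_2^2=a\in(0,1]$, then $\cE_\beta[v]=a\,\cE_{a\beta}[v/\sqrt a]$. Proposition~\ref{prop:exist} and $\kappa(a\beta)\ge\kappa(\beta)$ therefore give
\begin{equation}\label{eq:submass}
\cE_{\beta,\gamma}[v]\ge2\pi\kappa(\beta)(a^{-1}-1)\|v\|_4^4.
\end{equation}
By Lions' lemma \cite[Lemma~I.1]{Lio84}, we may translate and pass to a subsequence so that $u_n\to u\ne0$ weakly in $H^1$ and a.e. Put $v_n=u_n-u$.

We have $\bar uv_n\to0$ in $L^{4/3}$, so $\bA[|u_n|^2]-\bA[|u|^2]-\bA[|v_n|^2]\to0$ in $L^4$. Next, $\bA[|u|^2]v_n\to0$ in $L^2$, because $|v_n|^2\rightharpoonup0$ in $L^2$. Finally, $|v_n|^2$ is bounded in $L^1\cap L^3$ and tends to zero in $L^3_{\rm loc}$. So $\bA[|v_n|^2]$ is uniformly bounded and tends to zero pointwise. It follows that, in $L^2$,
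\[
(\nabla+\ii\beta\bA[|u_n|^2])u_n=(\nabla+\ii\beta\bA[|u|^2])u+(\nabla+\ii\beta\bA[|v_n|^2])v_n+o(1),
\]
and that the second term on the right tends weakly to zero. With the Brezis--Lieb lemma \cite{BL83}, we obtain
\[
\cE_{\beta,\gamma}[u]+\cE_{\beta,\gamma}[v_n]\to0.
\]
Since $\|v_n\|_2^2\to1-\|u\|_2^2<1$, both terms are nonnegative for large $n$, by \eqref{eq:submass}. Hence $\cE_{\beta,\gamma}[u]=0$, and \eqref{eq:submass} forces $\|u\|_2=1$. So $u\in\cM_\beta$, and $v_n\to0$ in $L^2$ and $L^4$. Then $\cE_\beta[v_n]\to0$, and \eqref{eq:grad} gives $v_n\to0$ in $H^1$.
\end{proof}

\subsection{The second variation}

Let $\cL[u]:=\cE_{\beta,\gamma}[u]+\lambda(\|u\|_2^2-1)$. This polynomial vanishes at $Q$ together with its first derivative. So for small $h\in H^1$,
\[
\cL[Q+h]=\cH[h]+O(\|h\|_{H^1}^3),
\]
where $\cH$ is a continuous quadratic form. By minimality, $\cH\ge0$ on
\[
T:=\Bigl\{h\in H^1:\operatorname{Re}\int_{\R^2}Qh=0\Bigr\}.
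\]

Write $\bA_0=\bA[Q^2]$, $\bA_1=\bA[2Q\operatorname{Re}h]$ and $\bA_2=\bA[|h|^2]$. The contribution of $\cE_\beta$ to $\cH[h]$ is
\[
\|\nabla h+\ii\beta(\bA_0h+\bA_1Q)\|_2^2+2\operatorname{Re}\int_{\R^2}\overline{(\nabla+\ii\beta\bA_0)Q}\cdot\ii\beta(\bA_1h+\bA_2Q).
\]
If $h\rightharpoonup0$ in $H^1$, then $\bA_0h\to0$ and $Qh\to0$ in $L^2$, while $\bA_1\to0$ and $\bA_2\rightharpoonup0$ in $L^4$. Hence
\begin{equation}\label{eq:fredholm}
\cH[h]=\|\nabla h\|_2^2+\lambda\|h\|_2^2+(\text{a compact quadratic form}).
\end{equation}

Let $T_{\rm rad}$ be the space of real radial $h\in T$. For such $h$, define functions of $m$ by
\[
\mu:=2\int_{B(0,r)}Qh,\qquad\zeta:=w^2(\mu/w)'=w\mu'-w'\mu,
\]
and note that $\mu'=2h/Q$. The space $T_{\rm rad}^c:=T_{\rm rad}\cap C_c^\infty(\R^2\setminus\{0\})$ is dense in $T_{\rm rad}$. For $h\in T^c_{\rm rad}$, both $\mu$ and $\zeta$ belong to $C_c^\infty(0,1)$.

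\begin{lemma}[Radial second variation]\label{lem:hess}
For $h\in T_{\rm rad}^c$,
\begin{equation}\label{eq:hess}
\cH[h]=\pi\int\frac1s\Bigl((\zeta')^2+\frac{2(y'-G)}{w}\zeta^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The functions $f_\eps=(Q^2+2\eps Qh)^{1/2}$ are normalized, and $\cL[f_\eps]=\eps^2\cH[h]+o(\eps^2)$. The associated $\rho_\eps$ and $s_\eps$ are smooth in $(\eps,m)$, and independent of $\eps$ outside a compact subset of $(0,1)$. Dots denote derivatives at $\eps=0$. At a fixed radius the enclosed mass is $m+\eps\mu$. Using \eqref{eq:rules}, we find
\begin{equation}\label{eq:dots}
\dot s=-s\,\frac\mu w,\qquad\dot w=\zeta,\qquad\dot y=-\zeta'.
\end{equation}

By \eqref{eq:energy}, $\cL[f_\eps]=\pi F[\rho_\eps]$, where
\[
F[\rho]=\int\Bigl(\frac{(\rho')^2}{\sigma}+\beta^2m^2\sigma-2G\rho\Bigr),\qquad\sigma:=\frac1s.
\]
By \eqref{eq:I}, the first variation of $F$ vanishes in all directions in $C_c^\infty(0,1)$. So we may compute the second derivative along the line $\rho+\eps\dot\rho$ instead.

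Put $\eta=\dot\rho/\rho$ and $\bar\eta=\sigma\int_0^m\eta\dd s$, where $\dd s=\dd m/\rho$. On this line,
\[
\dot\sigma=\sigma\bar\eta,\qquad\zeta=w(\eta-\bar\eta),\qquad
\ddot\sigma=-2\sigma^2\Bigl(\int_0^m\eta^2\dd s-s\bar\eta^2\Bigr).
\]
The last bracket vanishes at $m=0$, and its derivative with respect to $s$ is $(\eta-\bar\eta)^2=\zeta^2/w^2$. Therefore, by Fubini's theorem,
\[
\tfrac12\ddot F=\int\Bigl(\sigma\dot y^2-\tfrac12(y^2-\beta^2m^2)\ddot\sigma\Bigr)=\int\Bigl(\sigma(\zeta')^2+\frac{I\zeta^2}{\rho w^2}\Bigr).
\]
Inserting \eqref{eq:I} gives \eqref{eq:hess}.
\end{proof}

\begin{proposition}[Nondegeneracy]\label{prop:nondeg}
The null space $\mathcal Z:=\{h\in T:\cH[h]=0\}$ is the real span of
\[
\ii Q,\qquad\partial_1Q,\qquad\partial_2Q,\qquad\Lambda Q:=Q+r\partial_rQ.
\]
\end{proposition}

\begin{proof}
Since $\cH\ge0$ on $T$, the set $\mathcal Z$ is a closed subspace. It contains the four functions, which are tangent to $\cM_\beta$. It is invariant under rotations and under $h\mapsto\bar h(x_1,-x_2)$, because $\cL$ and $Q$ are. So every element of $\mathcal Z$ is a sum of three elements of $\mathcal Z$: an imaginary radial one, a real radial one, and one with zero mean on every circle $\{r=\text{const}\}$.

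\textbf{1. Imaginary functions.} For real $\psi\in C_c^\infty$ we have $\cL[e^{\ii\eps\psi}Q]=\eps^2\int_{\R^2}Q^2|\nabla\psi|^2$. By density and Fatou's lemma,
\[
\cH[\ii h]\ge\int_{\R^2}Q^2|\nabla(h/Q)|^2\qquad\text{for all real }h\in H^1.
\]
So every imaginary element of $\mathcal Z$, radial or not, is a multiple of $\ii Q$.

\textbf{2. Real radial functions.} By Lemma~\ref{lem:hess}, density and Fatou's lemma,
\[
\cH[h]\ge2\pi\int\frac{(y'-G)\zeta^2}{sw}\qquad\text{for all }h\in T_{\rm rad}.
\]
If $h\in\mathcal Z$, then $\zeta=0$ by \eqref{eq:strict}. Thus $\mu=cw$ for a constant $c$, and $h=\frac c2(1-y)Q=\frac c2\Lambda Q$.

\textbf{3. Functions with zero circular means.} Define $\theta$ on $(0,Q(0))$ by $\theta(Q)=\beta m/y$, and let $\theta=0$ elsewhere. On that interval $\theta$ is smooth, and $\theta\le\beta/G<1$. Define $W$ by
\[
W(\Gamma(t))=2\pi\beta\Theta(t)t^2-\gamma t^4+\lambda t^2.
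\]
By \eqref{eq:bogo},
\[
\cL[u]+\lambda\ge\int_{\R^2}\bigl[|\nabla\phi|^2+W(\phi)\bigr],\qquad\phi=\Gamma(|u|),
\]
with equality for $u=Q$.

Apply this to $u=Q+\eps h$, where $h\in C_c^\infty(\R^2\setminus\{0\})$. Both sides are smooth in $\eps$. The first derivatives agree, so $\phi_0:=\Gamma(Q)$ solves $-\Delta\phi_0+\frac12W'(\phi_0)=0$ for $r>0$. Comparing second derivatives gives
\[
\cH[h]\ge\int_{\R^2}\bigl[|\nabla\phi_1|^2+\tfrac12W''(\phi_0)\phi_1^2\bigr],\qquad\phi_1:=\Gamma'(Q)\operatorname{Re}h.
\]
The radial function $\partial_r\phi_0$ is negative for $r>0$ and is annihilated by $-\Delta+r^{-2}+\frac12W''(\phi_0)$. Write $\phi_1=\xi\,\partial_r\phi_0$, so that $\xi=\operatorname{Re}h/\partial_rQ$. Integrating by parts, we obtain in polar coordinates
\[
\cH[h]\ge\int_0^\infty(\partial_r\phi_0)^2\int_0^{2\pi}\Bigl[(\partial_r\xi)^2+\frac{(\partial_\varphi\xi)^2-\xi^2}{r^2}\Bigr]\dd\varphi\;r\dd r.
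\]
If $h$ has zero circular means, the inner integral is nonnegative by Wirtinger's inequality. So by density and Fatou's lemma, the bound holds for all $h\in H^1$ with zero circular means.

If such an $h$ lies in $\mathcal Z$, then $\xi=c_1\cos\varphi+c_2\sin\varphi$ with constants $c_1,c_2$. Hence $h-c_1\partial_1Q-c_2\partial_2Q$ is an imaginary element of $\mathcal Z$, and Step~1 applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

By \eqref{eq:fredholm} and Proposition~\ref{prop:nondeg}, there is $c>0$ such that
\begin{equation}\label{eq:coercive}
\cH[h]\ge c\|h\|_{H^1}^2\qquad\text{for all }h\in T\text{ that are $L^2$-orthogonal to }\mathcal Z.
\end{equation}
Both sides of the claimed inequality scale in the same way under dilations. So it suffices to prove that $\cE_{\beta,\gamma}[u]\ge c\dist_{H^1}(u,\cM_\beta)^2$ for normalized $u$ with $\|\nabla u\|_2=\|\nabla Q\|_2$.

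Suppose instead that $\cE_{\beta,\gamma}[u_n]<n^{-1}\dist_{H^1}(u_n,\cM_\beta)^2$ for a sequence of such functions. Then $\cE_{\beta,\gamma}[u_n]\to0$, and \eqref{eq:grad} shows that $\|u_n\|_4$ stays away from zero. By Lemma~\ref{lem:compact}, we may assume after translations and changes of phase that $u_n\to Q$ in $H^1$.

Translations, dilations and phases act unitarily on $L^2$, and $\mathcal Z$ is the tangent space of the orbit of $Q$. The implicit function theorem therefore gives such transformations $g_n$, tending to the identity, with
\[
u_n=g_n(Q+h_n),\qquad h_n\perp\mathcal Z\text{ in }L^2,\qquad h_n\to0\text{ in }H^1.
\]
Normalization gives $\operatorname{Re}\int_{\R^2}Qh_n=-\frac12\|h_n\|_2^2$, and $Q\perp\mathcal Z$. So \eqref{eq:coercive} applies to $h_n+\frac12\|h_n\|_2^2Q$. For large $n$ we conclude that
\[
\cE_{\beta,\gamma}[u_n]=(1+o(1))\cL[Q+h_n]\ge\frac c2\|h_n\|_{H^1}^2\ge\frac c4\dist_{H^1}(u_n,\cM_\beta)^2.
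\]
This is a contradiction.\qed

\section{The optimal constant}\label{sec:const}

Here we prove Theorem~\ref{thm:const}. Both the convexity and the behavior at $\beta=2$ depend on a monotonicity property of the profile, which we establish first. We keep the notation of Section~\ref{sec:stab}.

\subsection{Monotonicity properties of the profile}

The functions $k:=y/m$ and $\omega:=w/m$ are smooth on $[0,1)$. By \eqref{eq:strict}, $k>G$ on $(0,1)$, and $\omega=1-\frac1m\int_0^my$ is strictly decreasing.

\begin{lemma}[Monotonicity]\label{lem:mono}
The function $k$ is nondecreasing, and $\omega k$ is nonincreasing.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:I} gives $2w^2y''=4wy(y'-G)-(y^2-\beta^2m^2)$. In terms of $k$ and $\omega$,
\begin{equation}\label{eq:k}
2\omega^2(mk''+2k')=4\omega k(k+mk'-G)-(k^2-\beta^2).
\end{equation}
Suppose that $k'<0$ on a maximal interval $(m_0,m_1)$. Since $k$ is unbounded, $m_1<1$, and so $k'(m_1)=0$ and $k''(m_1)\ge0$. At the left end, either $k'(m_0)=0$ and $k''(m_0)\le0$, or $m_0=0$ and $k'(0)\le0$. The function
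\[
\Psi(k):=\frac{k+\beta}{k}\cdot\frac{k-\beta}{k-G}
\]
is strictly decreasing for $k>G$, because $G>\beta$. So \eqref{eq:k} gives
\[
4\omega(m_0)\le\Psi(k(m_0))<\Psi(k(m_1))\le4\omega(m_1).
\]
This contradicts the decrease of $\omega$. Hence $k'\ge0$.

For the second claim, let $X:=V/\rho>0$ and $Z:=X+k-2G$. By \eqref{eq:rules} and \eqref{eq:riccati},
\[
Z=m\Bigl(\frac{k^2-\beta^2}{2\omega}-k'\Bigr),\qquad X'=\frac{kX-\beta^2}{\omega},\qquad\frac{\rho'}{\rho}=-\frac k\omega.
\]
These identities combine to
\[
(m\rho Z)'=\frac{m\rho}{2\omega}\bigl(4Gk-k^2-3\beta^2\bigr).
\]
The set where $k\le2G$ is an initial interval, possibly empty. On it $4Gk-k^2\ge3G^2>3\beta^2$, so $Z\ge0$ there. Where $k>2G$, we have $Z>0$ by definition. Thus $\omega k'\le\frac12(k^2-\beta^2)$ everywhere.

As $k$ is nondecreasing, $\int_0^my\le my/2$, which gives $\omega'\le-k/2$. Therefore $(\omega k)'\le-\beta^2/2\le0$.
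\end{proof}

\subsection{Proof of Theorem~\ref{thm:const}}

\subsubsection{Concavity in $\beta^2$}

The function $f=\pi^{-1/2}(1+r^2)^{-1}$ has $\rho=(1-m)^2/\pi$. By \eqref{eq:energy}, its quotient in \eqref{eq:gamma} is $2\pi+\frac\pi2\beta^2$. Together with \eqref{eq:PS}, this gives
\begin{equation}\label{eq:squeeze}
2\pi\beta\le\gamma_*(\beta)\le2\pi\beta+\frac\pi2(2-\beta)^2,\qquad\beta\ge0.
\end{equation}
In particular, this real function is a minimizer at $\beta=2$. So for all $0\le\beta\le2$, the infimum \eqref{eq:gamma} may be restricted to real functions. For those, the quotient is affine in $\beta^2$. This proves (ii).

\subsubsection{Analyticity}

Set $Q_{-\beta}:=Q_\beta$. We first check that $\beta\mapsto Q_\beta\in H^1$ is continuous on $(-2,2)$. Let $\beta_n\to\beta$. Then $\|\nabla Q_{\beta_n}\|_2^2\le\gamma_*(\beta_n)\le4\pi$. Also $\limsup\gamma_*(\beta_n)\le\gamma_*(\beta)$, since $\gamma_*$ is an infimum of continuous functions. So Lemma~\ref{lem:compact} applies to any subsequence of $Q_{\beta_n}$, and the limit $v$ satisfies $|v|^*=Q_\beta$. Rearrangement is a contraction in $L^2$, so $Q_{\beta_n}\to Q_\beta$ in $L^2$. The norms of the gradients converge as well, so the convergence holds in $H^1$. It follows that $\gamma_*(\beta)$ and the multiplier \eqref{eq:lambda} are also continuous.

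Now consider \eqref{eq:ode} together with $\int_{\R^2}f^2=\int_{\R^2}f^4=1$. This is a polynomial system in $\beta$ and the unknowns $(f,\lambda,\gamma)$, with $f\in H^1$ real and radial. By \eqref{eq:fredholm}, its linearization at $Q=Q_\beta$ is Fredholm of index zero.

Let $(h,\dot\lambda,\dot\gamma)$ be in the kernel. Then $\int_{\R^2}Qh=\int_{\R^2}Q^3h=0$, and testing the linearized equation with $h$ gives $\cH[h]=0$. By Proposition~\ref{prop:nondeg}, $h$ is a multiple of $\Lambda Q$. Since $\int_{\R^2}Q^3\Lambda Q=\frac12$, we get $h=0$. Then $\dot\lambda=\dot\gamma=0$, because $Q$ and $Q^3$ are linearly independent.

The analytic implicit function theorem and the continuity above show that $Q_\beta$ and $\gamma_*(\beta)$ are real analytic on $(-2,2)$.

\subsubsection{Convexity}

Let $0\le\beta<2$. For normalized real radial $f$, write
\[
\cF(\beta,f):=\frac{\cE_\beta[f]}{2\pi\int_{\R^2}f^4}=\cF(0,f)+\frac{\beta^2}{2}R[f],
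\qquad
R[f]:=\frac{\int m^2/s}{\int\rho}.
\]
We have $G=\cF(\beta,Q_\beta)$, and $Q_\beta$ is a critical point of $\cF(\beta,\cdot)$ on the $L^2$ sphere. Writing $R=R[Q]$ and using $N[\rho]=1$, we obtain
\begin{equation}\label{eq:Gpp}
\frac{\gamma_*''(\beta)}{2\pi}=\cS[\partial_\beta Q_\beta],
\qquad
\cS[h]:=R+2\beta\,{\rm d}R[Q]h+\frac1\pi\cH[h].
\end{equation}
At $\beta=0$ we have $\partial_\beta Q_\beta=0$ by evenness, and \eqref{eq:asym0} follows. The functional $\cS$ is continuous on $T_{\rm rad}$. To prove $\gamma_*''(\beta)>0$, it is thus enough to bound $\cS$ from below on $T_{\rm rad}^c$ by a positive constant.

Let $h\in T_{\rm rad}^c$. By \eqref{eq:dots}, $\dot\rho=\zeta/s+\rho\mu/w$. Also $\zeta/s=w\rho(\mu/w)'$ and $(w\rho)'=\rho(1-2y)$. Two integrations by parts then give
\[
{\rm d}R[Q]h=\int\Bigl(\frac{m^2}{s}-2R\rho y\Bigr)\frac\mu w=-\int b\,\zeta,
\]
where
\[
b:=\frac1{w^2}\int_0^m\rho y\Bigl(\frac1{\omega k}-2R\Bigr).
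\]
Next, $w^2(m/s)'=(w-m)\rho$ has derivative $\rho y(\omega^{-1}-2)$. Hence
\[
\hat b:=\Bigl(\frac ms\Bigr)'-\beta b=\frac1{w^2}\int_0^m\rho y\Bigl(\frac{1-\beta/k}{\omega}-2(1-\beta R)\Bigr).
\]
In the formulas for $b$ and $\hat b$, the integral vanishes at $m=1$. This is because $\int\rho y=\frac12$, $\int m^2/s=R$ and $(w-m)\rho\to0$. In both, the bracket is nondecreasing by Lemma~\ref{lem:mono}, and the weight $\rho y$ is positive. Therefore
\[
b\le0\qquad\text{and}\qquad\hat b\le0\qquad\text{on }(0,1).
\]

Put $z:=-|\zeta|$, a Lipschitz function with compact support in $(0,1)$. By Lemma~\ref{lem:hess} and $b\le0$,
\begin{align*}
\cS[h]&\ge\int\frac{m^2}{s}-2\beta\int bz+\int\frac1s\Bigl((z')^2+\frac{2(y'-G)}{w}z^2\Bigr)\\
&=\int\frac1s\Bigl((z'+m)^2+\frac{2(y'-G)}{w}z^2\Bigr)+2\int\hat b\,z.
\end{align*}
The last term is nonnegative. By \eqref{eq:strict}, the first is at least a positive multiple of
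\[
\inf_{z\in H^1(1/4,1/2)}\int_{1/4}^{1/2}\bigl((z'+m)^2+z^2\bigr)\dd m>0.
\]
Thus $\gamma_*''>0$ on $(-2,2)$.

By \eqref{eq:squeeze}, $\gamma_*$ is differentiable at $\beta=2$ with derivative $2\pi$. It equals $2\pi\beta$ for $\beta\ge2$, by \cite{ALN24}. So $\gamma_*$ is convex and differentiable on $\R$, and hence of class $C^1$. Since $\gamma_*'(0)=0$, it is strictly increasing on $[0,\infty)$. This proves (i).

\subsubsection{The limit $\beta\uparrow2$}

Let $\delta:=2-\beta\to0$ and $L:=\log(1/\delta)$. By Proposition~\ref{prop:exist}, \eqref{eq:asym2} is equivalent to
\[
\kappa(\beta)=\Bigl(\frac38+o(1)\Bigr)\frac{\delta^2}{L}.
\]
We write $q=y-\beta m$. By \eqref{eq:rules} and \eqref{eq:basic},
\begin{equation}\label{eq:q}
\int q=\frac\delta2,\qquad w=m-\frac\beta2m^2-\int_0^mq.
\end{equation}

\textbf{1. Lower bound.} Dilate the profile so that $\rho(0)=1$. Then $\rho\le1$, $m\le s$, and $s/m\to1$ as $m\to0$. By Lemma~\ref{lem:mono}, $q/m$ is nondecreasing, so $0\le\int_0^mq\le\delta m^2/2$. Thus
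\[
m(1-m)\le w\le m(1-\beta m/2).
\]
With \eqref{eq:rules} and $y\ge\beta m$, these bounds give $s\le m/(1-m)$ and $\rho\le(1-\beta m/2)^2$. In particular, $N[\rho]\le\frac13+o(1)$. They also give
\[
\bigl(\log(s^2\rho)\bigr)'=\frac{2-y}{w}\le\frac{2(1-m)+\delta m}{w}\le\frac2m+\delta\min\{1,s\}\frac{s'}{s}.
\]
Let $S:=L/\delta$. Integrating, we find
\[
s^2\rho\le(eS)^\delta m^2\le(1+o(1))\min\{1,s\}^2\qquad\text{wherever }s\le S.
\]
Define $m_1$ by $s(m_1)=S$. Then $m_1\ge S/(1+S)$, so $\beta m\ge1$ on $(m_1,1)$ for small $\delta$. Consequently,
\[
\int_{m_1}^1q\le\int_{m_1}^1(y-1)=w(m_1)\le\frac{1+o(1)}{S}=o(\delta).
\]
Moreover,
\[
\int_0^{m_1}s\dd m=\int_0^Ss^2\rho\,\frac{\dd s}{s}\le(1+o(1))L.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:q},
\[
2\kappa(\beta)N[\rho]=\int\frac{q^2}{s}\ge\frac{\bigl(\int_0^{m_1}q\bigr)^2}{\int_0^{m_1}s}\ge(1-o(1))\frac{\delta^2}{4L}.
\]
This is the required lower bound.

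\textbf{2. Upper bound.} We now construct a trial function. Let $q=\eps m/(1-m)$ on $(0,1-\delta)$ and $q=0$ on $(1-\delta,1)$. Choose $\eps$ so that $\int q=\delta/2$; then $\eps=(1+o(1))\delta/(2L)$. Define $w$ by \eqref{eq:q}. The error $E:=w-m(1-m)$ equals both $\frac\delta2m^2-\int_0^mq$ and $\int_m^1q-\frac\delta2(1-m^2)$. So for small $\delta$,
\[
|E|\le\delta m^2\quad\text{on }(0,\tfrac12],
\qquad
|E|\le\delta(1-m)+\eps\log_+\frac{1-m}{\delta}\quad\text{on }[\tfrac12,1).
\]
Hence $w=(1+o(1))m(1-m)$ uniformly on $(0,1)$, and
\[
\int_0^{1-\delta}\Bigl|\frac1w-\frac1{m(1-m)}\Bigr|\dd m\le C\Bigl(\delta L+\frac\eps\delta\Bigr)\to0.
\]
Set $s(m):=m\exp\int_0^m(1/w-1/t)\dd t$ and $\rho:=w/s$. Then $s'=1/\rho$ and $-s\rho'=\beta m+q$, and so $\rho\in\cK$. Uniformly on $(0,1-\delta)$,
\[
s=(1+o(1))\frac{m}{1-m},\qquad\rho=(1+o(1))(1-m)^2.
\]
Therefore $N[\rho]\ge\frac13-o(1)$ and
\[
D_\beta[\rho]=\frac12\int\frac{q^2}{s}=(1+o(1))\frac{\eps^2L}{2}=(1+o(1))\frac{\delta^2}{8L}.
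\]
This gives the matching upper bound. It proves \eqref{eq:asym2} and completes the proof of Theorem~\ref{thm:const}.\qed

\end{document}
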